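\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}

\title[Wigner--Dyson statistics for independent diagonals]{Wigner--Dyson statistics for random matrices with independent diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider symmetric random matrices whose diagonals are independent, while two entries of the same diagonal have correlation $c_n\to c$. Friesen and L\"owe showed that the limiting spectral distribution moves from the semicircle law to the Toeplitz law as $c$ runs from $0$ to $1$. We prove that, under their assumptions alone and for every $c<1$, the local eigenvalue statistics at each fixed bulk energy are those of the GOE, and that the bulk eigenvectors are delocalized and quantum ergodic. No condition is imposed on higher correlations, so an entire diagonal may be a function of one discrete random variable. The method also gives GOE statistics for sums of $n^{1+\delta}$ random group elements in an irreducible orthogonal representation of dimension $n$.
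\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wigner \cite{Wig58}, the spectrum of a large random matrix has been studied on two scales. On the global scale one asks for the density of the eigenvalues. On the local scale one asks how neighboring eigenvalues are arranged. The prediction of Wigner, Dyson and Mehta is that the second answer depends only on the symmetry class, even when the first depends on the model.

Let $a_n(p,q)$, $1\le p\le q\le n$, be real random variables, and let $\X_n$ be the symmetric matrix with entries
\[
\X_n(p,q)=\X_n(q,p)=n^{-1/2}a_n(p,q).
\]
We write $\lambda_1\le\dots\le\lambda_n$ for its eigenvalues, $u_1,\dots,u_n$ for orthonormal eigenvectors, and $\mu_n=\frac1n\sum_i\delta_{\lambda_i}$.

For independent standardized entries with bounded moments, $\mu_n$ tends to the semicircle law and the local statistics are those of the Gaussian orthogonal ensemble (GOE); see \cite{EY17}. Local universality was extended to correlated entries by Ajanki, Erd\H os and Kr\"uger \cite{AEK19}, by Che \cite{Che17}, and by Erd\H os, Kr\"uger and Schr\"oder \cite{EKS19}. These theorems require correlations of all orders to decay. In \cite{EKS19}, the entries that depend strongly on a given entry must be much fewer than $\sqrt n$.

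The global theory tolerates far more dependence. Bryc, Dembo and Jiang \cite{BDJ06} found the limit law of random Toeplitz matrices, which is not the semicircle law. Friesen and L\"owe \cite{FL13a,FL13b} considered matrices with independent diagonals and prescribed only the covariances along a diagonal. In \cite{FL13a} these all equal a number $c_n\to c$, and the limit $\nu_c$ interpolates between the semicircle law $\nu_0$ and the Toeplitz law $\nu_1$. Global laws for other matrices with little randomness are proved in \cite{ALY21,BT26}. Brailovskaya and van Handel \cite{BvH24} compare general sums of independent matrices with their Gaussian counterparts, but for a sum of $n$ diagonals their bounds stop far above the eigenvalue spacing. Local laws for conditionally independent entries of Curie--Weiss type are due to Fleermann, Kirsch and Kriecherbauer \cite{FKK21}.

Here we show that the assumptions of \cite{FL13a} already force GOE statistics whenever $c<1$. Thus the phase transition of the density is invisible on the local scale. The matrix consists of only $n$ independent pieces, and inside each piece the dependence is arbitrary beyond its second moments.

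The proof rests on two observations. First, if $G$ is the resolvent at distance $\eta$ from the real axis and $Z$ is one diagonal other than the main one, then $|G|^{1/2}Z|G|^{1/2}$ has norm about $(n\eta)^{-1/2}$. A whole diagonal is therefore a small perturbation down to the optimal scale, and this estimate reproduces itself from one scale to the next. Second, the diagonals of length at most $n^{1/2+\eps}$ are short enough to be replaced by Gaussian ones, and numerous enough to bring the local statistics to equilibrium.

Several tools come from earlier work. Random characteristics were used for Wigner matrices by von Soosten and Warzel \cite{vSW19}. Chains of resolvents, their evolution along characteristics, and the energy dependent centering of observables come from the work on eigenstate thermalization in \cite{CES21,CEH23,CEHK23}. Moment bounds by approximate integration by parts are as in \cite{HKR18,EKS19}. The idea that quantum ergodicity makes a structured noise act like a GOE comes from the theory of band matrices \cite{BEYY17,XYYY24}. The last step is the theorem of Landon, Sosoe and Yau \cite{LSY19}.

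Section 2 states the results. Section 3 describes the limiting objects, and Section 4 gives examples. Section 5 proves a local law, from which the theorems are derived in Section 6.

\section{Main Results}

We work under the conditions of \cite{FL13a}.

\begin{enumerate}
\item[(C1)] The $a_n(p,q)$ have mean $0$ and variance $1$, and $\sup_{n,p,q}\E|a_n(p,q)|^k<\infty$ for every $k$.
\item[(C2)] The $n$ vectors $(a_n(p,p+r))_{1\le p\le n-r}$, $0\le r\le n-1$, are independent.
\item[(C3)] Any two distinct entries of the same vector have covariance $c_n$.
\item[(C4)] The sequence $c_n$ has a limit $c$.
\end{enumerate}

Covariance matrices are positive semidefinite, so $c_n\ge-1/(n-1)$ and $c\in[0,1]$. By \cite{FL13a}, $\mu_n$ converges almost surely to a law $\nu_c$ that depends only on $c$. For $c<1$ it has a continuous density $f_c$, see Section 3. The set $\{f_c>0\}$ is called the \emph{bulk}.

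Let $p_k$ be the correlation functions of the $\mathrm{Sine}_1$ process, the bulk limit of the GOE, normalized to unit intensity. A sequence of matrices has \emph{GOE statistics at $E$ with density $f$} if, for all $k$ and all $O\in C_c(\R^k)$,
\[
\E\sum_{i_1,\dots,i_k\ \mathrm{distinct}}O\big(nf(\lambda_{i_1}-E),\dots,nf(\lambda_{i_k}-E)\big)\longrightarrow\int_{\R^k}O\,p_k .
\]
This implies convergence in distribution of the rescaled point process.

\begin{theorem}\label{main}
Suppose that (C1)--(C4) hold with $c<1$. At every $E$ in the bulk, $\X_n$ has GOE statistics with density $f_c(E)$.
\end{theorem}

An event has \emph{overwhelming probability} if its complement has probability $O(n^{-p})$ for every $p$. We write $\|A\|$ for the operator norm and $\|A\|_k=(\tr|A|^k)^{1/k}$ for the Schatten norms.

\begin{theorem}\label{vectors}
Suppose that (C1)--(C4) hold with $c<1$, and let $I_0$ be a compact interval in the bulk. There are deterministic matrices $0\le\varrho_n(E)\le C/n$ of trace one, $E\in I_0$, with the following property. For every $\eps>0$ and every deterministic real symmetric $A=A_n$, with overwhelming probability,
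\begin{enumerate}
\item[(a)] $|\mu_n(I)-\nu_c(I)|\le\eps|I|$ for all intervals $I\subset I_0$ with $|I|\ge n^{-1+\eps}$;
\item[(b)] $|\langle u_i,Au_i\rangle-\tr\varrho_n(\lambda_i)A|\le n^{-1+\eps}\|A\|_2$ whenever $\lambda_i\in I_0$.
\end{enumerate}
In particular, $\|u_i\|_\infty\le n^{-1/2+\eps}$ whenever $\lambda_i\in I_0$, with overwhelming probability.
\end{theorem}

The same proof gives a two moment theorem for sums of identically distributed matrices. Throughout, $\Gamma$ is a GOE matrix, normalized by $\E(\tr A\Gamma)^2=\frac2n\tr A^2$ for real symmetric $A$.

\begin{theorem}\label{sums}
Let $U$ be a centered real symmetric $n\times n$ random matrix with the same covariances as $\Gamma$ and with $\|U\|\le C$. Let $U_1,\dots,U_d$ be independent copies, where $n^{1+\delta}\le d\le n^{1/\delta}$ for a fixed $\delta>0$. If $\lambda_i$ are the eigenvalues of $d^{-1/2}(U_1+\dots+U_d)$ and $|E|<2$, then the point process $\{nf_0(E)(\lambda_i-E)\}$ converges in distribution to $\mathrm{Sine}_1$.
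\end{theorem}

We make no claim about the spectral edge or about the case $c=1$, which contains the Toeplitz matrices.

\section{The Limiting Distribution and its Local Statistics}

Let $\mu$ be a probability measure with Stieltjes transform $m(\omega)=\int(x-\omega)^{-1}d\mu(x)$, and let $\mathrm{sc}_t$ be the semicircle law of variance $t$. The Stieltjes transform $m_t$ of the free convolution $\mu\boxplus\mathrm{sc}_t$ satisfies
\begin{equation}\label{sub}
m_t(z)=m(z+tm_t(z)).
\end{equation}
By Biane \cite{Bia97}, this law has a continuous density $f$. Moreover, $f(E)>0$ if and only if the equation $\omega-tm(\omega)=E$ has a solution with $\im\omega>0$. That solution is unique, and $\pi f(E)=\im m(\omega)$.

For $t=1$, the imaginary part of the equation reads $\int|x-\omega|^{-2}d\mu(x)=1$. Hence $\operatorname{Re}m'(\omega)<1$, and
\begin{equation}\label{stab}
\min_{0\le t\le1}|1-tm'(\omega)|>0 .
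\end{equation}

The law $\nu_c$ is the free convolution of $\mathrm{sc}_{1-c}$ with the dilation of $\nu_1$ by $\sqrt c$, as noted in the journal version of \cite{FL13a}. To see this, take $\sqrt c$ times a Gaussian Toeplitz matrix plus $\sqrt{1-c}$ times an independent Wigner matrix, and apply \cite{BDJ06} and \cite{Pas72}.

The $\mathrm{Sine}_1$ process enters through the following special case of \cite[Theorem 2.2]{LSY19}.

\begin{theorem}[Landon, Sosoe, Yau]\label{lsy}
Fix $\delta,C>0$. Let $V=V_n$ be deterministic and symmetric with $\|V\|\le n^C$ and spectral distribution $\mu_V$. Let $E=E_n\in\R$, and suppose that
\[
C^{-1}\le\tfrac1n\im\tr(V-x-i\eta)^{-1}\le C\quad\text{for }|x-E|\le n^{-1/4},\ n^{-1+\delta}\le\eta\le10 .
\]
If $n^{-1+2\delta}\le t\le n^{-3/4}$, then $V+\sqrt t\,\Gamma$ has GOE statistics at $E$, with the density of $\mu_V\boxplus\mathrm{sc}_t$ at $E$.
\end{theorem}

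\section{Examples}

\subsection{Exchangeable Diagonals}
Fill the diagonals with initial segments of independent copies of an exchangeable vector satisfying (C1). Then (C2) and (C3) hold. For the Curie--Weiss model at inverse temperature $\beta$, the limit $c$ is the square of the spontaneous magnetization \cite{FL13a}, so $c<1$ for every finite $\beta$. The density ceases to be semicircular for $\beta>1$, but Theorems \ref{main} and \ref{vectors} apply at all temperatures, including the critical one.

\subsection{One Random Variable per Diagonal}
Let $\theta_0,\dots,\theta_{n-1}$ be independent and uniform on $[0,2\pi]$, let $c\in[0,1)$, and put
\[
a_n(p,p+r)=\sqrt{2c}\,\sin\theta_r+\sqrt{2(1-c)}\,\cos(p\theta_r).
\]
Then (C1)--(C4) hold with $c_n=c$.

For a discrete example, identify $p$ with its binary expansion in $\mathbb F_2^l$, where $l=\lfloor\log_2n\rfloor+1$. Choose $y_0,\dots,y_{n-1}\in\mathbb F_2^l$ independently and uniformly, and put
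\[
a_n(p,p+r)=(-1)^{\langle y_r,p\rangle}.
\]
Here $c_n=0$. This sign matrix is generated by $nl$ random bits, and it has GOE statistics. Its higher correlations do not decay: three entries of a diagonal have product $1$ whenever their positions sum to zero in $\mathbb F_2^l$.

\subsection{Random Group Elements}
Let $\pi$ be a representation of a finite or compact group by orthogonal $n\times n$ matrices which is irreducible over $\mathbb C$. If $g$ is Haar distributed, Schur's orthogonality relations show that $U=(\pi(g)+\pi(g^{-1}))/\sqrt2$ satisfies the assumptions of Theorem \ref{sums}. Thus, along any sequence of such representations with $n\to\infty$, the bulk eigenvalues of
\[
(2d)^{-1/2}\sum_{j=1}^d\big(\pi(g_j)+\pi(g_j^{-1})\big),\qquad n^{1+\delta}\le d\le n^{1/\delta},
\]
converge to $\mathrm{Sine}_1$. This covers the irreducible representations of the symmetric groups and of $SO(3)$. In cases such as these, GOE statistics are expected even for a bounded number of elements \cite{GJS99,RS17}. Our method does not reach that regime.

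\section{A Local Law for Sums of Independent Matrices}

We write $X\prec Y$ if, for every $\eps'>0$, the bound $|X|\le n^{\eps'}Y$ holds with overwhelming probability, uniformly in all deterministic parameters. Each moment of each variable below is bounded by a power of $n$, so $\prec$ passes through expectations and partial expectations. The dependence on spectral and interpolation parameters is H\"older continuous with polynomially bounded constants. By a union bound over a fine net, the estimates therefore hold simultaneously in these parameters.

Test matrices $A$ are real symmetric. For a function of a matrix $H$, the derivative in direction $B$ is $\partial_B$. We put $G(z)=(H-z)^{-1}$ and $s(z)=\frac1n\tr G(z)$.

\subsection{The setting}

Let $S_r$ be the matrix with entries $1$ where $|p-q|=r$ and $0$ elsewhere, so that $S_n=0$. We consider real symmetric matrices
\[
H=T+W,\qquad T=T_0+\sum_{r=1}^nT_r,\qquad W=\sum_{r=1}^nW_r,
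\]
where $T_r=n^{-1/2}\xi_rS_r$ for $r\ge1$. Put $M(\omega)=\E(T-T_0-\omega)^{-1}$ and $m_n=\frac1n\tr M$.

\begin{enumerate}
\item[(A1)] $T_0,(\xi_1,W_1),\dots,(\xi_n,W_n)$ are independent, and $\E\xi_r$, $\E W_r$ and $\E\xi_rW_r$ vanish. Each moment of $\xi_r$ is uniformly bounded. The norms $\|T_0\|$ and $\|W_r\|$ are $\prec n^{-1/2}$ and have polynomially bounded moments.
\item[(A2)] $m_n$ converges to the Stieltjes transform $m$ of a probability measure $\mu$. The energy $E=E_n$ converges to a point $E_\infty$ at which the density $f$ of $\mu\boxplus\mathrm{sc}_1$ is positive.
\end{enumerate}
By Section 3 and Hurwitz's theorem, the equation $\omega_n-m_n(\omega_n)=E$ has, for large $n$, a unique solution in the upper half plane, and $\omega_n$ converges to the solution of $\omega-m(\omega)=E_\infty$ there. We measure test matrices by
\[
N(A)=\|A\|_2+|\im\tr M(\omega_n)A| .
\]
\begin{enumerate}
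\item[(A3)] $N(T_r)\prec1$ and $N(W_r)\prec1$ for $r\ge1$.
\item[(A4)] There are polynomially many deterministic symmetric $B_\alpha$ such that
\[
\E(\tr AW)^2+\sum_\alpha(\tr AB_\alpha)^2=\frac2n\tr A^2\quad\text{for all }A,
\]
and $\|\sum_\alpha B_\alpha^2\|\cdot\sum_\alpha N(B_\alpha)^2\le n^{-1/3}$.
\end{enumerate}
The matrices $T$ and $W$ are uncorrelated, but in general they are not independent.

\begin{proposition}\label{local}
Assume (A1)--(A4) and fix $\eps>0$. Let $z=E+i\eta$ with $n^{-1+\eps}\le\eta\le n^{-\eps}$, and let $D=|G(z)|^{1/2}$. For deterministic $A$,
\begin{gather}
\|DAD\|_2\prec N(A),\qquad\|DAD\|\prec\|A\|+(n\eta)^{-1/2}N(A),\label{L1}\\
\tr\big(G(z)-M(\omega_n)\big)A\prec N(A)+\sqrt\eta\,\|A\|_1,\label{L2}\\
s(z)-m_n(\omega_n)\prec(n\eta)^{-1/2}+\sqrt\eta.\label{L3}
\end{gather}
\end{proposition}

The proposition applies along any subsequence. It is therefore uniform over compact sets of bulk energies, and over families of matrices that satisfy the assumptions uniformly. By conditioning, it also applies to random $A$ independent of $H$.

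\subsection{Preliminary estimates}

By symmetrization and the noncommutative Khintchine inequality \cite{LP86}, independent centered symmetric matrices with $\sum_j\|A_j\|^2\prec a^2$ satisfy $\|\sum_jA_j\|\prec a$. In particular, $\|T\|\prec1$ and $\|W\|\prec1$.

\begin{lemma}\label{conc}
For $\omega$ in a compact subset of the upper half plane,
\[
\tr\big((T-\omega)^{-1}-M(\omega)\big)A\prec\|A\|_2 .
\]
\end{lemma}

\begin{proof}
Removing $T_0$ costs at most $C\|T_0\|_2\|A\|_2\prec\|A\|_2$. So let $G=(T-T_0-\omega)^{-1}$ and $g=\tr GA$, and let $g_r$ be the value of $g$ when $\xi_r$ is replaced by an independent copy $\xi_r'$. The resolvent expansion gives
\[
|g-g_r|\le n^{-1/2}|\xi_r-\xi_r'|\,|\tr S_rGAG|+Cn^{-1}|\xi_r-\xi_r'|^2\|A\|_1 .
\]
The $S_r$ are orthogonal with $\|S_r\|_2^2\le2n$, and $\|A\|_1\le\sqrt n\|A\|_2$. Hence $\sum_r\E'|g-g_r|^2\prec\|A\|_2^2$, where $\E'$ averages over the copies. We conclude with the inequality $\|g-\E g\|_{L^p}\le C_p\|(\sum_r\E'|g-g_r|^2)^{1/2}\|_{L^p}$ of \cite[Theorem 2]{BBLM05}.
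\end{proof}

If $D_1,D_2$ are positive matrices with $D_1^2\le\lambda D_2^2$, then $D_1=\sqrt\lambda\,UD_2$ for a contraction $U$. Thus $\|D_1AD_1\|_k\le\lambda\|D_2AD_2\|_k$ for $1\le k\le\infty$. Likewise, a resolvent with $|G|\le\lambda D^2$ has the form $G=DUD$ with $\|U\|\le\lambda$. We use both facts without further comment.

\begin{lemma}\label{comp}
Let $G$ and $\tilde G$ be the resolvents of symmetric matrices $H$ and $H+B$ at $z$, where $|\im z|\ge n^{-2}$ and $\|H-z\|+\|B\|\le n$. If $\||G|^{1/2}B|G|^{1/2}\|\le(\log n)^{-2}$ and $n$ is large, then
\[
(C\log n)^{-1}|G|\le|\tilde G|\le C\log n\,|G| .
\]
\end{lemma}

\begin{proof}
We may take $z=x+i\eta$ with $\eta>0$. For $y\ge\eta$ we have $|G(x+iy)|\le|G(z)|$, so the Neumann series gives $\im\tilde G(x+iy)\le2|G(x+iy)|$. For real $\lambda$ and $h>0$,
\begin{equation}\label{vert}
\int_\eta^{\eta+h}\frac{dy}{\lambda^2+y^2}\ge\frac1{|\lambda|+\eta}\cdot\frac h{|\lambda|+\eta+h}.
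\end{equation}
Letting $h\to\infty$ and using the spectral theorem, we obtain
\[
|\tilde G(z)|\le\sqrt2\int_\eta^\infty\im\tilde G(x+iy)\frac{dy}y\le3\int_\eta^\infty|G(x+iy)|\frac{dy}y\le C\log n\,|G(z)| .
\]
It follows that $\||\tilde G|^{1/2}B|\tilde G|^{1/2}\|\le\frac12$. This is all that the argument needs, so we may exchange $G$ and $\tilde G$.
\end{proof}

\subsection{The induction on scales}

For $0\le t\le1$, let $H_t=T+\sqrt t\,W$, with resolvent $G_t$ and normalized trace $s_t$. Fix $\eps>0$ and $\Lambda=n^\delta$, where $0<\delta\le\eps/100$. Let $n^{-1+\eps}\le\eta_0\le\Lambda^{-1}$. With $z_t^*=\omega_n-tm_n(\omega_n)$, define for small $\rho>0$
\[
\cD(\rho)=\big\{(t,z):\ 0\le t\le1,\ \im z\ge\eta_0/\rho,\ |z-z_t^*|\le\rho\sqrt{\im z}\,\big\}.
\]
This set is convex, and $|z-z_t^*|\le C\rho$ on it. Since $\im z_t^*=(1-t)\im\omega_n$, the height $\im z$ is bounded below for $t\le\frac12$. If $\rho'$ is small relative to $\rho$ and $(t,z)\in\cD(\rho')$, then
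\begin{equation}\label{geom}
(t,w)\in\cD(\rho)\quad\text{whenever}\quad|w-z|\le\rho'\im z\ \text{ or }\ w\in z+i[0,\rho'] .
\end{equation}

In the rest of this section, $X\prec Y$ means that for every $\eps'>0$ there is a $\rho>0$, independent of $n$ and $A$, such that $|X|\le n^{\eps'}Y$ on $\cD(\rho)$ with overwhelming probability. We may thus shrink the domain finitely often.

Consider a fixed number of parameters $z_i$ such that $(t,z_i)$ or $(t,\bar z_i)$ lies in the domain. We abbreviate
\[
G_i=G_t(z_i),\quad\eta=\min_i|\im z_i|,\quad K=n\eta,\quad D=\Big(\sum_i|G_i|\Big)^{1/2},\quad\hat A=DAD .
\]
Note that $\Lambda^{100}\le K\le Cn$ and $\|D\|^2\le C/\eta$. The induction hypothesis $\cH(\eta_0,\Lambda)$ states that, for any fixed number of parameters and all deterministic $A$,
\[
\|\hat A\|_2\prec\Lambda N(A),\qquad\|\hat A\|\prec\Lambda\big(\|A\|+K^{-1/2}N(A)\big).
\]
We write $\cH(\eta_0,1)$ for the same bounds without the factor $\Lambda$. Applying $\cH(\eta_0,\Lambda)$ to matrices of rank one gives, for deterministic unit vectors $\psi$,
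\begin{equation}\label{iso}
\langle\psi,D^2\psi\rangle\prec\Lambda,\qquad\|D^2\|_2\le\big(\|D\|^2\tr D^2\big)^{1/2}\prec\Lambda K^{1/2}/\eta .
\end{equation}
Since $D$ is real, complex $\psi$ are allowed here.

The next lemma is the main step. It shows that $H_t$ evolves as though it were driven by a matrix Brownian motion.

\begin{lemma}\label{ito}
Assume $\cH(\eta_0,\Lambda)$. Regard $X=\tr(G_1A\cdots G_kA)$ as a function of $H_t$, and suppose that $\|\hat A\|_{\max(k,2)}^k\prec b$ with $b$ deterministic. Then
\[
R:=\partial_WX-\sqrt t\,\E_\Gamma\,\partial_\Gamma^2X\prec
\begin{cases}\Lambda^4b/\eta,&k=1,\\ \Lambda^4K^{-1/6}b/\eta,&k\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Derivatives.} Call $B$ \emph{admissible} if $\|\hat B\|\prec\Lambda K^{-1/2}$ and $\|\hat B\|_2\prec\Lambda$. Let $(T_r',W_r')$ be an independent copy of $(T_r,W_r)$, $r\ge1$. Both copies are admissible by (A1), (A3) and the hypothesis.

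The matrices $T_r$ and $W_r$ are admissible as well. Indeed, let $H_t'$ arise from $H_t$ by replacing the $r$-th pair by its copy. By symmetry, $T_r$ and $W_r$ are admissible relative to $H_t'$. Since
\[
H_t+T_r'+\sqrt t\,W_r'=H_t'+T_r+\sqrt t\,W_r,
\]
two applications of Lemma \ref{comp} show that the matrices $D^2$ of $H_t$ and $H_t'$ are comparable up to a factor $C\log^2n$. Finally, \eqref{iso} shows that $\eta K^{-1/2}B$ is admissible whenever $\|B\|\prec1$. This applies to $B=W$.

Let $Q_r$ be the set of pairs obtained from $(T,W)$ by replacing $(T_r,W_r)$ with $\theta(T_r,W_r)+\theta'(T_r',W_r')$, where $\theta,\theta'\in[0,1]$. By the Neumann series, with overwhelming probability all resolvents on $Q_r$ have the form $DUD$ with $\|U\|\le2$.

Put $\tilde b=K^{1/2}b$ if $k=1$ and $\tilde b=b$ otherwise. Define two functions of the pair $(T,W)$ by
\[
x=X/\tilde b,\qquad y=\eta\Big(\partial_Wx-\sqrt t\sum_q\E''\partial^2_{W_q''}x\Big),
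\]
where $\E''$ averages over further independent copies $W_q''$. By H\"older's inequality, $j\ge1$ derivatives of $x$ in admissible directions are $\prec(\Lambda K^{-1/2})^j$. For $k=1$, we use here the norm $\|\cdot\|_2$ on $\hat A$ and on one of the directions. It follows that on $Q_r$
\begin{equation}\label{der}
\nabla^jx\prec\Lambda^jK^{-j/2},\qquad\nabla^jy\prec\Lambda^{j+2}K^{-j/2},
\end{equation}
where $\nabla^j$ stands for $j\ge1$ derivatives, in either variable, in admissible directions.

\emph{Step 2: Averaged first derivatives.} At the point $(T,W)$, a first derivative of $x$ or $y$ in direction $B$ has the form $\tr\hat BJ$, where $J$ does not depend on $B$. H\"older's inequality and the bounds $\eta\|\hat W\|\prec1$ and $\eta\sum_q\E''\|\hat W_q''\|^2\prec\Lambda^2$ give $\|J\|_2\prec\Lambda^2b/\tilde b$. We claim that
\begin{equation}\label{rms}
\eta\sum_r\E'|\tr\hat W_r'J|^2\le\frac CK\|J\|_2^2,\qquad\eta\sum_r\E'|\tr\hat T_r'J|^2\prec\Lambda\|J\|_2^2 .
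\end{equation}
By (A4), the first sum is at most $\frac2n\|DJD\|_2^2$, which gives the first bound. For the second, let $\psi_j=n^{-1/2}(e^{i\pi jp/n})_{p\le n}$ for $1\le j\le2n$, so that $\sum_j\psi_j\psi_j^*=2\,\Id$. Parseval's identity and Cauchy--Schwarz give
\[
\frac1n\sum_r|\tr S_rDJD|^2\le C\sum_j|\langle\psi_j,DJD\psi_j\rangle|^2\le C\max_j\|D\psi_j\|^2\,\|JD\|_2^2 ,
\]
and \eqref{iso} proves the claim.

\emph{Step 3: Moments.} Fix $p\ge2$, and put $\Phi=\bar y|y|^{2p-2}$ and $\varphi_B=(\partial_Bx)\Phi$. We expand $\varphi_{W_r}$ around the corner $\theta=\theta'=0$ of $Q_r$, keeping the direction $B=W_r$ fixed. This corner is independent of the $r$-th pair and its copy. The term of order zero therefore has mean zero, and in the term of order one we may replace the pair by its copy. Moving the base point back to $(T,W)$ yields
\[
\E\varphi_{W_r}=\E\nabla_r'\varphi_{W_r'}+O(\E e_r).
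\]
Here $\nabla_r'$ is the derivative in direction $(T_r',W_r')$, and $e_r$ is the largest modulus on $Q_r$ of the second derivatives of $\varphi_{W_r}$ and $\varphi_{W_r'}$ in the directions $T_r,W_r,T_r',W_r'$.

Since $\E\xi_rW_r=0$, only the derivative in the variable $W$ contributes to $\E\nabla_r'\varphi_{W_r'}$. When it falls on $\partial_{W_r'}x$, it cancels the second part of $y$ in $\E|y|^{2p}=\E y\Phi$. When it falls on $\Phi$, we use Cauchy--Schwarz and the first bound in \eqref{rms}. Hence
\begin{equation}\label{mom}
\E|y|^{2p}\prec\Lambda^4K^{-1}\E|y|^{2p-2}+\eta\sum_r\E e_r .
\end{equation}

Let $h_r$ be the largest modulus on $Q_r$ of the first derivatives of $x$ and $y$ in the same four directions. Then $h_r\prec\Lambda^3K^{-1/2}$. With overwhelming probability, the function $Y=|y|+\Lambda^4K^{-1/2}$ therefore varies on $Q_r$ by at most a factor $2$. By \eqref{der},
\begin{equation}\label{er}
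e_r\prec\Lambda^3K^{-3/2}Y^{2p-1}+\Lambda^4K^{-1}h_rY^{2p-2}+h_r^3Y^{2p-3}.
\end{equation}
As $\eta n=K$, we obtain $\E|y|^{2p}\prec\Lambda^9K^{-1/2}\sum_{j=1}^3\E Y^{2p-j}$. Since $p$ is arbitrary, the inequalities of H\"older and Markov give $y\prec\Lambda^4K^{-1/6}$.

For $k=1$ we have $b/\tilde b=K^{-1/2}$, and we can improve this by means of the bound
\begin{equation}\label{hr}
\eta\sum_r\E h_r^2Y^q\prec\Lambda^8K^{-1}\E Y^q\qquad(q\ge0\text{ fixed}).
\end{equation}
For derivatives in the primed directions at the point $(T,W)$, this follows from Step 2. Moving the point within $Q_r$ changes a first derivative by $\prec\Lambda^4/K$, which is again compatible with \eqref{hr}. For the unprimed directions, exchange the $r$-th pair with its copy. This preserves the joint law and the set $Q_r$, and changes $Y$ by at most a factor $2$. So \eqref{hr} holds.

Inserting it in \eqref{mom} and \eqref{er}, with $\Lambda^4K^{-1}h_r\le\Lambda^8K^{-2}+h_r^2$, gives
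\[
\E|y|^{2p}\prec\sum_{j=1}^3(\Lambda^4K^{-1/2})^j\,\E Y^{2p-j}.
\]
Thus $y\prec\Lambda^4K^{-1/2}$ for $k=1$. In both cases, $\tilde by/\eta$ obeys the bound claimed for $R$.

\emph{Step 4: The missing covariance.} By (A4), we have $R=\tilde by/\eta-\sqrt t\sum_\alpha\partial_{B_\alpha}^2X$. The matrix $\Sigma=\sum_\alpha\hat B_\alpha^2$ satisfies $\|\Sigma\|\le C\eta^{-2}\|\sum_\alpha B_\alpha^2\|$ and $\tr\Sigma\prec\Lambda^2\sum_\alpha N(B_\alpha)^2$. Hence
\[
\|\Sigma\|\le\|\Sigma\|_2\prec\Lambda n^{-1/6}/\eta .
\]
The terms to be estimated are $\tr\Psi(J_1)J_2$, where $\Psi(J)=\sum_\alpha\hat B_\alpha J\hat B_\alpha$. The matrices $J_1,J_2$ are products of contractions and of $k$ factors $\hat A$ in total.

For a contraction $J$ we have $\Psi(J)=\Sigma^{1/2}U\Sigma^{1/2}$ with $\|U\|\le1$. For $k=1$, this gives the bound $\|\Sigma\|_2\|\hat A\|_2$. It also shows that $\Psi$ has norm at most $\|\Sigma\|$ with respect to the operator norm. By duality and interpolation, the same holds on every Schatten class. For $k\ge2$, H\"older's inequality then gives the bound $\|\Sigma\|\|\hat A\|_k^k$. Both bounds suffice.
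\end{proof}

The \emph{characteristic} ending at $(\tau,z)$ is the solution of $\dot z_t=-s_t(z_t)$ with $z_\tau=z$. It exists on $[0,\tau]$ and depends continuously on $(\tau,z)$, because $\eta_t=|\im z_t|$ increases as $t$ decreases. We call $\omega=z_0$ its starting point.

Let all $z_i$ move along characteristics. We have $\partial_tX=\frac12\E_\Gamma\partial_\Gamma^2X+R/(2\sqrt t)$ and $\E\,\Gamma J\Gamma=\frac1n((\tr J)\Id+J^{\mathsf T})$. The motion of $z_i$ cancels the term $s_t(z_i)\partial_{z_i}X$. The terms containing a transpose are $\prec b/(n\eta^2)$ if $k\ge2$. If $k=1$, the only such term is $\frac1n\tr G^3A\prec\Lambda K^{-1/2}b/\eta$, by \eqref{iso}. Inside the domain we therefore have
\begin{equation}\label{flow1}
\frac{dX}{dt}\prec\frac{\Lambda^4b}{\sqrt t\,\eta}\qquad(k=1),
\end{equation}
and for $k\ge2$, with indices read cyclically,
\begin{equation}\label{flowk}
\frac{dX}{dt}-\frac1n\sum_{i<j}\tr(G_iAG_{i+1}\cdots AG_j)\,\tr(G_jAG_{j+1}\cdots AG_i)\prec\frac{\Lambda^4K^{-1/6}b}{\sqrt t\,\eta}.
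\end{equation}

\begin{lemma}\label{char}
Assume $\cH(\eta_0,\Lambda)$. For every small $\rho$ there is a $\rho'>0$ such that, with overwhelming probability, each characteristic ending at a point $(\tau,z)\in\cD(\rho')$ stays in $\cD(\rho)$ and satisfies
\[
\eta_t\ge\eta+c_0(\tau-t),\qquad|\omega-\omega_n|\le\sqrt\eta .
\]
Here $\eta=\im z$, and $c_0>0$ is a constant. Moreover,
\begin{equation}\label{one}
s_\tau(z)-m_n(\omega)\prec\Lambda^5K^{-1/2},\qquad\tr\big(G_\tau(z)-M(\omega)\big)A\prec\Lambda^5N(A).
\end{equation}
\end{lemma}

\begin{proof}
Consider first a characteristic that stays in $\cD(\rho)$. Then $|\omega-\omega_n|\le C\rho$. Lemma \ref{conc} gives $s_0(\omega)-m_n(\omega)\prec n^{-1/2}$, so $\im s_0(\omega)\ge2c_0$ for a constant $c_0>0$.

Apply \eqref{flow1} to $A=\Id/n$, for which \eqref{iso} allows $b=\Lambda K^{-1/2}$. As long as $\im s_t(z_t)\ge c_0$, we have $\dot\eta_t\le-c_0$, and integration gives
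\[
s_t(z_t)-m_n(\omega)\prec\Lambda^5(n\eta_t)^{-1/2}.
\]
The factor $t^{-1/2}$ is harmless because $\eta_t$ is bounded below for $t\le\frac12$. The right side is at most a negative power of $n$. By continuity, the estimate therefore holds up to time $\tau$. A second integration gives
\[
|z_t-\omega+tm_n(\omega)|\le\Lambda^6n^{-1/2}=o(\sqrt\eta).
\]
By \eqref{stab}, the maps $\omega\mapsto\omega-tm_n(\omega)$ are uniformly bi-Lipschitz near $\omega_n$. If the end point lies in $\cD(\rho')$, it follows that $|\omega-\omega_n|$ and $|z_t-z_t^*|$ are at most $C\rho'\sqrt\eta$. For small $\rho'$, the characteristic thus stays in $\cD(\rho/2)$.

Consequently, the end points in $\cD(\rho')$ whose characteristics stay in $\cD(\rho)$ form a relatively open and closed set. It contains $(0,\omega_n)$, so it is all of $\cD(\rho')$. The second bound in \eqref{one} now follows from Lemma \ref{conc}, from \eqref{flow1} with $b=\Lambda N(A)$, and from
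\begin{equation}\label{log}
\int_0^\tau\frac{dt}{\sqrt t\,\eta_t}\le C\log n .\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{improve}
$\cH(\eta_0,\Lambda)$ implies $\cH(\eta_0,1)$.
\end{lemma}

\begin{proof}
Normalize $N(A)=1$, and let $g(z)=\tr G_t(z)A$. Lemma \ref{char} gives
\[
|\tr(M(\omega)-M(\omega_n))A|\le C|\omega-\omega_n|\,\|A\|_1\le C\sqrt{n\im z},
\]
and hence $\im g(z)\prec\sqrt{n\im z}$. The gradient estimate for the harmonic function $\im g$ on the discs in \eqref{geom} yields $g'(z)\prec\sqrt{n/\im z}$. By the resolvent identity and the convexity of the domain,
\begin{equation}\label{two}
\tr G_iG_jA\prec\sqrt{n/\eta}.
\end{equation}
For parameters $z$ and $\bar w$ in opposite half planes, we have used $g(z)-g(\bar w)=g(z)-g(w)+2i\im g(w)$ and $|z-\bar w|\ge\max(|z-w|,\im w)$.

Put $\beta=\|A\|+K^{-1/2}$. We show by induction on even $k$ that, for any number of spectral parameters,
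\begin{equation}\label{schatten}
\|\hat A\|_k^k\prec\beta^{k-2}.
\end{equation}
Suppose that $\|\hat A\|_k^k\prec\Theta\beta^{k-2}$ for some $\Theta\in[1,\Lambda^2]$. This is true for $\Theta=\Lambda^2$, by $\cH(\eta_0,\Lambda)$ and, when $k\ge4$, by $\|\hat A\|_k^k\le\|\hat A\|^2\|\hat A\|_{k-2}^{k-2}$.

In \eqref{flowk}, a trace with $l\ge2$ factors $A$ is at most $\eta^{-1}\|\hat A\|_l^l$. By induction and Cauchy--Schwarz, this is $\prec\eta^{-1}\beta^{l-2}$ for $l\le k-2$, and $\prec\eta^{-1}\Theta^{1/2}\beta^{k-3}$ for $l=k-1$. A trace with one factor $A$ is bounded by \eqref{two}. Since $K^{-1/2}\le\beta$ and $\Lambda^6K^{-1/6}\le1$, we get
\[
\frac{dX}{dt}\prec\frac{\Theta^{1/2}\beta^{k-2}}{\sqrt t\,\eta}.
\]
At time zero, $|X|\le C\|A\|_k^k\le C\beta^{k-2}$. Along characteristics, $\beta$ increases with $t$. Thus \eqref{log} gives $X\prec\Theta^{1/2}\beta^{k-2}$ for all chains of length $k$.

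To return to $\hat A$, we may assume $\im z_i>0$. By \eqref{vert} and $\|H_t\|\prec1$, we have $D^2\le\lambda P$ with $\lambda\prec1$ and
\[
P=\sum_i\int_0^{\rho'}\im G_t(z_i+iy)\,\frac{dy}{\im z_i+y}.
\]
Hence $\|\hat A\|_k^k\prec\tr(PA)^k$. This trace is an integral of chains of length $k$ against a measure of mass $O(\log^kn)$. By \eqref{geom}, their parameters lie in the domain, at heights at least $\eta$. So $\Theta$ may be replaced by $\Theta^{1/2}$. Finitely many repetitions bring $\Theta$ below any given positive power of $n$, which proves \eqref{schatten}.

The case $k=2$ is the first bound of $\cH(\eta_0,1)$. The second follows from $\|\hat A\|\le\|\hat A\|_k\prec n^{1/k}\beta$, since $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The hypothesis $\cH(\Lambda^{-1},\Lambda)$ is trivial, because $\|D\|^2\le C\Lambda$ in this case.

Next, $\cH(\eta_0,1)$ implies $\cH(\eta_0/\Lambda,\Lambda)$. Indeed, let $(t,z)$ lie in the domain with parameters $\rho/2$ and $\eta_0/\Lambda$, and put $z'=z+i\eta_0/\rho$. For large $n$, the point $(t,z')$ lies in the domain with parameters $\rho$ and $\eta_0$, and $|G_t(z)|\le\Lambda|G_t(z')|$.

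Alternating this step with Lemma \ref{improve}, we reach $\cH(n^{-1+\eps},1)$ after a bounded number of steps. Use this with $\eps/2$ in place of $\eps$. Since $z_1^*=E$, the points $(1,E+i\eta)$ of the proposition lie in $\cD(\rho)$ for every fixed $\rho$ and large $n$. This proves \eqref{L1}. The bounds \eqref{L2} and \eqref{L3} follow from Lemma \ref{char}, because $\delta$ may be arbitrarily small.
\end{proof}

\section{Proof of the Main Results}

\subsection{Decomposing the diagonals}

To verify (A3), we need to know that $M$ is almost diagonal.

\begin{lemma}\label{offdiag}
Assume (A1), and suppose that the sequence $v_r=\E\xi_r^2$ has bounded total variation. Let $A$ vanish on the main diagonal, and let its nonzero columns lie in two intervals of length at most $L\le n$. Then $|\tr M(\omega)A|\le C\sqrt L\,\|A\|$, locally uniformly in $\omega$.
\end{lemma}

\begin{proof}
Let $\sS$ be the shift on $\ell^2(\mathbb Z)$ and $\Pi$ the projection onto $\{1,\dots,n\}$. Matrices are extended by zero. Put
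\[
\tilde T=n^{-1/2}\sum_r\Pi(\zeta_r\sS^r+\bar\zeta_r\sS^{-r})\Pi,
\]
with independent, rotation invariant complex Gaussians $\zeta_r$ of variance $v_r$. The law of $\tilde T$ is invariant under conjugation by $\operatorname{diag}(e^{ip\phi})$ for every $\phi$. Its mean resolvent is therefore diagonal, and has trace zero against $A$.

Let $G$ be the resolvent of $\sqrt\theta\,(T-T_0)+\sqrt{1-\theta}\,\tilde T$ at $\omega$. We use Gaussian integration by parts and the expansion $\E\xi_r\varphi(\xi_r)=v_r\E\varphi'(\xi_r)+O(\|\varphi''\|_\infty)$. They give
\[
\frac d{d\theta}\E\tr GA=\E\tr AJ+O(n^{-1/2}\|A\|_1),
\]
where
\[
J=G(R_++R_-)G,\qquad R_\pm=\frac1n\sum_rv_r\sS^{\pm r}G\sS^{\pm r}.
\]
The error is acceptable, since $\|A\|_1\le2L\|A\|$.

The commutator $[\sS,\Pi]$ has rank two. The operator $G+1-\Pi$ is the inverse of $\Pi\phi(\sS)\Pi+1-\Pi$ for a Laurent polynomial $\phi$. Hence $[\sS,G]$ has bounded rank, and both $\|[\sS,G]\|_1$ and $\|[\sS,R_\pm]\|_1$ are bounded. Summation by parts and $\|G\|_1\le Cn$ give $\|\sS R_\pm\sS-R_\pm\|_1\le C$. Together these bounds imply
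\[
\|J\|\le C,\qquad\|(1-\sS^2)J\|_1\le C .
\]

Let $l=\lceil\sqrt L\rceil$ and $V=\frac1l\sum_{j=0}^{l-1}\sS^{2j}$. Then $\|(1-V^2)J\|_1\le Cl$. There are coordinate projections $\Pi_1,\Pi_2$ of rank $O(L)$ with $A=A\Pi_1$ and $\Pi_1V=\Pi_1V\Pi_2$. Thus
\[
\|AV^2\|_1\le\|A\|\,\|\Pi_1V\|_2\|\Pi_2V\|_2\le C\|A\|L/l .
\]
We conclude that $|\tr AJ|\le C\|A\|(l+L/l)$.
\end{proof}

Now assume (C1)--(C4) with $c<1$, and put $H=\X_n/\sqrt{1-c_n}$. Energies are rescaled in the same way, so a fixed bulk energy becomes a convergent sequence $E=E_n$.

Let $T_0$ be the main diagonal of $H$. For $1\le r<n$, let $Z_r$ be the part of $H$ on $|p-q|=r$. Write $Z_r=T_r+W_r$, where $T_r$ replaces each entry of this diagonal by the average of its entries. Set $\xi_n=0$ and $W_n=0$. By (C3), $\xi_r$ is uncorrelated with $W_r$, and
\[
v_r=\frac{c_n}{1-c_n}+\frac1{n-r},\qquad n\,\E\,W_r(p,p+r)W_r(q,q+r)=\delta_{pq}-\frac1{n-r}.
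\]

We also need some modifications of $H$. Let $0<\eps\le1/20$ and $\ell=\lfloor n^{1/2+\eps}\rfloor$. Call the $r$-th diagonal \emph{short} if $n-2\ell<r<n$. Its Gaussian version $\tilde Z_r$ has entries $n^{-1/2}(\tilde\xi_r+g_{pq})$. Here all variables are independent centered Gaussians, $g_{pq}$ has variance one, and $\tilde\xi_r$ has variance $\max(c_n,0)/(1-c_n)$. For such a diagonal, $\tilde\xi_r$ plays the role of $\xi_r$. We define:
\begin{itemize}
\item $H^{(r)}$, for short $r$, by deleting $Z_r$ and replacing $Z_q$ by $\tilde Z_q$ for all $q>r$;
\item $H^\circ$ by replacing all short diagonals by their Gaussian versions, and then deleting the $g_{pq}$ with $p\le\ell$ and $q>n-\ell$.
\end{itemize}

\begin{lemma}\label{verify}
The matrices $H$, $H^{(r)}$ and $H^\circ$ satisfy (A1)--(A4) uniformly, with $\mu$ the dilation of $\nu_1$ by $\sqrt{c/(1-c)}$. For each of them, a matrix $A$ supported on $|p-q|=r\ge1$ satisfies
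\begin{equation}\label{short}
N(A)\le C\sqrt{n-r}\,\|A\| .
\end{equation}
\end{lemma}

\begin{proof}
The norm of a single diagonal is at most twice its largest entry, so (A1) follows from (C1) and (C2).

Replacing the $\xi_r$ one at a time by Gaussians of the same variance changes $m_n$ by $O(n^{-1/2})$. Changing their variances to $v=c/(1-c)$ costs $o(1)$ by the resolvent identity, since $\frac1n\sum_r(\sqrt{v_r}-\sqrt v)^2\to0$. Now \cite{BDJ06} and Section 3 give (A2).

In each case $v_r$ has bounded variation. Lemma \ref{offdiag} yields \eqref{short}, and hence (A3).

In (A4), take the matrices $\sqrt{2/n}\,e_pe_p^{\mathsf T}$, the matrix $S_r/\sqrt{n(n-r)}$ for each unchanged diagonal $r\ge1$, and the matrix $n^{-1/2}(e_pe_q^{\mathsf T}+e_qe_p^{\mathsf T})$ for each deleted position. These are $O(\ell^2)$ matrices with $N(B_\alpha)\le Cn^{-1/2}$, and $\|\sum_\alpha B_\alpha^2\|\le C\ell/n$. Finally, $C\ell^3/n^2\le n^{-1/3}$ for large $n$.
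\end{proof}

\begin{proof}[Proof of Theorem \ref{vectors}]
It suffices to treat $H$. Let $\eta=n^{-1+\eps/2}$. By \eqref{L3}, with overwhelming probability $\im s(x+i\eta)=\pi f(x)+o(1)$, uniformly on a neighborhood of the given interval. In particular, intervals of length $\eta$ in this neighborhood have mass $O(\eta)$. Therefore $\frac1\pi\int_I\im s(x+i\eta)\,dx$ differs from the mass of $I$ by $O(\eta\log n)$. This proves (a).

For $E$ in a grid of mesh $1/n$, put $\varrho_n(E)=\im M(\omega_n)/\tr\im M(\omega_n)$. For other $E$, use the nearest grid point. The matrix $A^\circ=A-(\tr\varrho_n(E)A)\Id$ satisfies $N(A^\circ)=\|A^\circ\|_2\le C\|A\|_2$. If $|\lambda_i-E|\le1/n$, then $|\langle u_i,A^\circ u_i\rangle|\le2\eta\|DA^\circ D\|_2$. So (b) follows from \eqref{L1}. The last assertion follows by taking $A=e_pe_p^{\mathsf T}$.
\end{proof}

\subsection{Comparison on the microscopic scale}\label{micro}

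Fix the order $k$ of the correlation function. From now on, constants may depend on $k$, but the constant in an exponent $C\eps$ does not depend on $\eps$. At the end we choose $\eps$ small. We consider products of at most $k$ factors of the form
\[
F=\prod_js(z_j),\qquad z_j=E+n^{-1}(x_j\pm in^{-5k\eps}),
\]
with $x_j$ in a fixed compact set.

\begin{lemma}\label{smallpert}
Let $H'$ satisfy (A1)--(A4). Put $z_*=E+in^{-1+4\eps}$, $D=|H'-z_*|^{-1/2}$ and $\hat A=DAD$. Let $V$ be independent of $H'$, with $\|V\|\prec n^{-\eps}$ and $N(V)\prec n^\eps$, and let $b=O(n^{-1+2\eps})$ be real. Then the resolvents of $H'+V+b$ at the points $z_j$ have the form $DUD$ with $\|U\|\prec n^{C\eps}$. At this matrix,
\begin{equation}\label{Fder}
\im s(E+i/n)\prec n^{4\eps},\qquad\partial_B^jF\prec n^{C\eps}\|\hat B\|_2^j\quad(0\le j\le3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{L1}, we have $\|D(V+b)D\|\prec n^{-\eps}$. Lemma \ref{comp} then gives $|G(z_*)|\le C\log n\,D^2$ for the perturbed resolvent. Moreover, $|G(z_j)|\le n^{C\eps}|G(z_*)|$ and $|G(E+i/n)|\le n^{4\eps}|G(z_*)|$. From \eqref{L1} we also get $\tr D^2\prec n$ and $\|D(\Id/n)D\|_2\prec1$. Now write $s=\tr(G\cdot\Id/n)$ and apply H\"older's inequality.
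\end{proof}

Call two matrices of the type in Lemma \ref{smallpert} \emph{equivalent} if $\E F$ agrees for them up to $o(1)$, uniformly in the $x_j$. Equivalent matrices have the same limiting $k$-point correlations at $E$. Indeed, for $\phi\in C_c^\infty(\R)$, convolution with the Poisson kernel of width $h$ changes $\phi(x)$ by $O(h/(1+x^2))$. Hence
\[
\sum_i\phi(n(\lambda_i-E))-\frac1\pi\int\phi(x)\im s\Big(E+\frac{x+in^{-5k\eps}}n\Big)dx\prec n^{-5k\eps+4\eps},
\]
and each of the two terms is $\prec n^{4\eps}$. Mixed moments of at most $k$ such linear statistics therefore agree up to $o(1)$. Inclusion--exclusion turns these moments into sums over distinct indices, and product test functions determine vague convergence.

Let $Y$ be the Gaussian block deleted in the definition of $H^\circ$.

\begin{lemma}\label{swap}
For small $\eps$, the matrices $H$ and $H^\circ+Y$ are equivalent.
\end{lemma}

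\begin{proof}
We replace the short diagonals one at a time, comparing $H^{(r)}+Z_r$ with $H^{(r)}+\tilde Z_r$. By \eqref{short}, both $N(Z_r)$ and $N(\tilde Z_r)$ are $\prec(\ell/n)^{1/2}$. Expand $F$ to second order around $H^{(r)}$. By \eqref{L1} and \eqref{Fder}, the remainders are $\prec n^{C\eps}(\ell/n)^{3/2}$.

The means of the two diagonals vanish, and their covariances agree if $c_n\ge0$. If $c_n<0$, then $|c_n|\le1/(n-1)$. The second order terms then differ by $O(n^{-2})\,\partial_{S_r}^2F\prec n^{C\eps}\ell/n^2$. Summing over fewer than $2\ell$ diagonals gives a total error $O(n^{C\eps-1/4})$.
\end{proof}

The block $Y$ occupies a vanishing fraction of the rows. Nevertheless, it acts on the local statistics like a full GOE matrix.

\begin{lemma}\label{spread}
For small $\eps$, there are deterministic $t\asymp n^{-1+2\eps}$ and $b=O(n^{-1+2\eps})$ such that $H^\circ+Y$ and $H^\circ+\sqrt t\,\Gamma+b$ are equivalent.
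\end{lemma}

\begin{proof}
Let $\Xi$ be an $n\times n$ matrix of independent standard Gaussians. For positive semidefinite $P_1,P_2$, put
\[
\Delta(P_1,P_2)=P_1^{1/2}\Xi P_2^{1/2}+P_2^{1/2}\Xi^{\mathsf T}P_1^{1/2}.
\]
Let $\ell P_1$ and $\ell P_2$ be the projections onto the first and the last $\ell$ coordinates, and put $\kappa=\ell^2/n$. Then $Y$ has the law of $\sqrt\kappa\,\Delta(P_1,P_2)$. With $M$ and $\omega_n$ belonging to $H^\circ$, define
\[
\alpha_i=\frac{\im\tr M(\omega_n)P_i}{\im m_n(\omega_n)},\qquad P_i^\circ=P_i-\frac{\alpha_i}n\Id,\qquad\beta_i=\tr M(\omega_n)P_i^\circ .
\]
The $\beta_i$ are real and bounded. We have $\alpha_i\asymp1$, because Jensen's inequality gives
\[
\im M(\omega_n)_{pp}\ge\frac{\im\omega_n}{\E\|(T-T_0-\omega_n)e_p\|^2}\ge C^{-1}.
\]
Put
\[
t=2\kappa\alpha_1\alpha_2/n,\qquad b=-\kappa(\alpha_1\beta_2+\alpha_2\beta_1)/n .
\]
Then $\sqrt t\,\Gamma$ has the law of $\sqrt\kappa\,\Delta(\alpha_1\Id/n,\alpha_2\Id/n)$.

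Consider $H(\theta)=H^\circ+\sqrt{1-\theta}\,Y+\sqrt{\theta t}\,\Gamma+\theta b$. The Gaussian matrices $Y$ and $\sqrt t\,\Gamma$ have operator norm $\prec(\ell/n)^{1/2}$ and Hilbert--Schmidt norm $\prec n^\eps$. Their traces against $M(\omega_n)$ have bounded variance. So Lemma \ref{smallpert} applies with $H'=H^\circ$.

We have $N(P_i^\circ)\le C\ell^{-1/2}$ and $\|P_i^\circ\|_1\le C$. For the resolvent $G$ of $H(\theta)$ at any $z_j$, it follows that
\begin{equation}\label{que}
\|DP_i^\circ D\|_2\prec n^{-1/4},\qquad\tr GP_i^\circ-\beta_i\prec n^{C\eps-1/4}.
\end{equation}
The first bound is \eqref{L1}. The second holds for $(H^\circ-z_*)^{-1}$ by \eqref{L2}. The resolvent identity and the first bound transfer it to $G$, because $\|D(H(\theta)-H^\circ+z_*-z_j)D\|_2\prec n^{4\eps}$.

Let $G$ and $G'$ be the resolvents at two of the points $z_j$, with normalized traces $s$ and $s'$. Averaging over an independent $\Delta=\Delta(P_1,P_2)$ gives
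\begin{align*}
\E_\Delta\,\partial_\Delta s\,\partial_\Delta s'&=4n^{-2}\tr(G^2P_1G'^2P_2),\\
\tfrac12\E_\Delta\,\partial_\Delta^2s&=n^{-1}\big[\tr(G^2P_1)\tr(GP_2)+\tr(G^2P_2)\tr(GP_1)+2\tr(G^2P_1GP_2)\big].
\end{align*}
Insert $P_i=\alpha_i\Id/n+P_i^\circ$, and read $G^2/n$ as $G(\Id/n)G$. The terms without any $P_i^\circ$ are those of $\Delta(\alpha_1\Id/n,\alpha_2\Id/n)$. A trace that contains some $P_i^\circ$ and at least one further factor $\Id/n$ or $P_j^\circ$ is $\prec n^{C\eps-1/4}$, by \eqref{que} and H\"older's inequality. The only remaining term is
\[
n^{-2}\tr(G^2)\,\big(\alpha_1\tr GP_2^\circ+\alpha_2\tr GP_1^\circ\big).
\]
Since $\partial_{\Id}s=-\frac1n\tr G^2$, the second bound in \eqref{que} shows that $\kappa$ times this term equals $b\,\partial_{\Id}s$, up to an error $\prec n^{C\eps-1/4}$.

By Gaussian integration by parts, with independent copies $Y'$ and $\Gamma'$,
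\[
\frac d{d\theta}\E F(H(\theta))=\E\Big[\frac t2\partial_{\Gamma'}^2F-\frac12\partial_{Y'}^2F+b\,\partial_{\Id}F\Big]=O(n^{C\eps-1/4}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{finish}

By Lemmas \ref{swap} and \ref{spread}, it remains to study $H^\circ+\sqrt t\,\Gamma$ at the energy $E-b$. Let $\mu^\circ$ be the spectral distribution of $H^\circ$, let $s^\circ$ be its Stieltjes transform, and put $\eta_1=n^{-1+\eps/2}$.

By \eqref{L3}, with overwhelming probability we have $\|H^\circ\|\le n$ and
\[
\im s^\circ(x+i\eta_1)=\pi f(x)+o(1)
\]
uniformly on a fixed neighborhood of $E_\infty$. The complementary event does not affect the correlation functions, so we condition on such an $H^\circ$.

Above height $\eta_1$, the function $\im s^\circ$ is the Poisson integral of its values at that height. This has two consequences. First, the hypothesis of Theorem \ref{lsy} holds at $E-b$ with $\delta=\eps/2$. Second, $\im s^\circ(w)\to\pi f(E_\infty)$ whenever $w\to E_\infty$ with $\im w\ge\eta_1$.

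It remains to identify the density in Theorem \ref{lsy}. Let $m_t$ be the Stieltjes transform of $\mu^\circ\boxplus\mathrm{sc}_t$. Put $z=E-b+iy$ with $0<y<1/n$, and $w=z+tm_t(z)$. By \eqref{sub}, we have $m_t(z)=s^\circ(w)$. Thus $\im w>t\im s^\circ(w)$, which means
\[
\int|x-w|^{-2}\,d\mu^\circ(x)<1/t .
\]
This implies $|m_t(z)|\le t^{-1/2}$, so $w\to E_\infty$. It also implies $\im w>\eta_1$, since otherwise the integral would be at least $\im s^\circ(\operatorname{Re}w+i\eta_1)/\eta_1$, which exceeds $1/t$. Therefore $\im m_t(z)=\pi f(E_\infty)+o(1)$, uniformly in $y$.

Letting $y\to0$, we see that the density of $\mu^\circ\boxplus\mathrm{sc}_t$ at $E-b$ tends to $f(E_\infty)$. Theorem \ref{lsy} now gives the limit of the $k$-point correlations. Undoing the scaling by $\sqrt{1-c_n}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{sums}}

Let $\chi$ be the indicator of $|\tr U|\le\sqrt d\log n$, and define $\chi_j$ likewise. Since $\E(\tr U)^2=2$, we have $\E(1-\chi)\le2/(d\log^2n)$. With probability tending to one, all $\chi_j$ equal $1$. It therefore suffices to prove GOE statistics for
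\[
H=d^{-1/2}\sum_jU_j\chi_j=T_0+\sum_jZ_j,
\]
where $\bar U=\E U\chi$, $T_0=\sqrt d\,\bar U$ and $Z_j=d^{-1/2}(U_j\chi_j-\bar U)$. Note that $\|\bar U\|\le C/d$.

We take all $\xi_r=0$. Then $\mu=\delta_0$ and $N(A)\le\|A\|_2+C|\tr A|$. Let $L=\lceil dn^{-1+2\eps}\rceil$. Consider any matrix obtained from $H$ by deleting some of the last $L$ summands and replacing some others among them by independent copies of $d^{-1/2}\Gamma$. Collect its summands into $n$ groups $W_r$ of at most $\lceil d/n\rceil$ terms each.

The Khintchine inequality gives $\|W_r\|\prec n^{-1/2}$, and Bernstein's inequality gives $\tr W_r\prec1$. So (A1)--(A3) hold. The covariance missing in (A4) is a combination, with coefficients in $[0,1]$, of the quadratic forms
\[
\E(1-\chi)(\tr AU)^2,\qquad(\tr A\bar U)^2,\qquad\frac Ld\,\E(\tr A\Gamma)^2 .
\]
Diagonalizing it yields matrices $B_\alpha$ with $\|\sum_\alpha B_\alpha^2\|\le CL/d$ and $\sum_\alpha N(B_\alpha)^2\le C(1+nL/d)$. Hence (A4) holds for small $\eps$.

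Now replace the last $L$ summands one at a time, as in Lemma \ref{swap}. We have $N(Z_j)\prec1$, so Lemma \ref{smallpert} applies. Since $\E|\tr U|^3\le Cn$, we have $\E N(Z_j)^3\le C(n/d)^{3/2}$, and the same bound holds for $d^{-1/2}\Gamma$. By the first two quadratic forms above, the second order terms differ by $O(n^{C\eps}/d)$. The total error is at most
\[
n^{C\eps}L\big((n/d)^{3/2}+1/d\big)=O(n^{C\eps-\delta/2}),
\]
which tends to zero for small $\eps$.

Thus $H$ is equivalent to $H^\circ+\sqrt{L/d}\,\Gamma$, where $H^\circ$ now omits the last $L$ summands. The argument of Section \ref{finish}, with $t=L/d$ and $b=0$, completes the proof. \qed

\begin{thebibliography}{XYYY24}

\bibitem[AEK19]{AEK19} O.~Ajanki, L.~Erd\H os, T.~Kr\"uger. Stability of the matrix Dyson equation and random matrices with correlations. \emph{Probab. Theory Related Fields} 173, 2019.

\bibitem[ALY21]{ALY21} A.~Adhikari, M.~Lemm, H.-T.~Yau. Global eigenvalue distribution of matrices defined by the skew-shift. \emph{Anal. PDE} 14, 2021.

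\bibitem[BBLM05]{BBLM05} S.~Boucheron, O.~Bousquet, G.~Lugosi, P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 2005.

\bibitem[BDJ06]{BDJ06} W.~Bryc, A.~Dembo, T.~Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.} 34, 2006.

\bibitem[BEYY17]{BEYY17} P.~Bourgade, L.~Erd\H os, H.-T.~Yau, J.~Yin. Universality for a class of random band matrices. \emph{Adv. Theor. Math. Phys.} 21, 2017.

\bibitem[Bia97]{Bia97} P.~Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46, 1997.

\bibitem[BT26]{BT26} D.~Banerjee, H.~Talukdar. Semicircular law with a few independent entries in a random matrix. arXiv:2608.17648.

\bibitem[BvH24]{BvH24} T.~Brailovskaya, R.~van Handel. Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34, 2024.

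\bibitem[CEH23]{CEH23} G.~Cipolloni, L.~Erd\H os, J.~Henheik. Eigenstate thermalisation at the edge for Wigner matrices. arXiv:2309.05488.

\bibitem[CEHK23]{CEHK23} G.~Cipolloni, L.~Erd\H os, J.~Henheik, O.~Kolupaiev. Gaussian fluctuations in the equipartition principle for Wigner matrices. arXiv:2301.05181.

\bibitem[CES21]{CES21} G.~Cipolloni, L.~Erd\H os, D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} 388, 2021.

\bibitem[Che17]{Che17} Z.~Che. Universality of random matrices with correlated entries. \emph{Electron. J. Probab.} 22, 2017.

\bibitem[EKS19]{EKS19} L.~Erd\H os, T.~Kr\"uger, D.~Schr\"oder. Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7, 2019.

\bibitem[EY17]{EY17} L.~Erd\H os, H.-T.~Yau. \emph{A Dynamical Approach to Random Matrix Theory}. Amer. Math. Soc., 2017.

\bibitem[FKK21]{FKK21} M.~Fleermann, W.~Kirsch, T.~Kriecherbauer. Local semicircle law for Curie--Weiss type ensembles. arXiv:1907.08782.

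\bibitem[FL13a]{FL13a} O.~Friesen, M.~L\"owe. A phase transition for the limiting spectral density of random matrices. \emph{Electron. J. Probab.} 18, 2013. arXiv:1205.6640.

\bibitem[FL13b]{FL13b} O.~Friesen, M.~L\"owe. The semicircle law for matrices with independent diagonals. \emph{J. Theoret. Probab.} 26, 2013.

\bibitem[GJS99]{GJS99} A.~Gamburd, D.~Jakobson, P.~Sarnak. Spectra of elements in the group ring of $SU(2)$. \emph{J. Eur. Math. Soc.} 1, 1999.

\bibitem[HKR18]{HKR18} Y.~He, A.~Knowles, R.~Rosenthal. Isotropic self-consistent equations for mean-field random matrices. \emph{Probab. Theory Related Fields} 171, 2018.

\bibitem[LP86]{LP86} F.~Lust-Piquard. In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$. \emph{C. R. Acad. Sci. Paris} 303, 1986.

\bibitem[LSY19]{LSY19} B.~Landon, P.~Sosoe, H.-T.~Yau. Fixed energy universality of Dyson Brownian motion. \emph{Adv. Math.} 346, 2019. arXiv:1609.09011.

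\bibitem[Pas72]{Pas72} L.~Pastur. On the spectrum of random matrices. \emph{Theoret. and Math. Phys.} 10, 1972.

\bibitem[RS17]{RS17} I.~Rivin, N.~T.~Sardari. Quantum chaos on random Cayley graphs of $\mathrm{SL}_2[\mathbb Z/p\mathbb Z]$. arXiv:1705.02993.

\bibitem[vSW19]{vSW19} P.~von Soosten, S.~Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24, 2019.

\bibitem[Wig58]{Wig58} E.~P.~Wigner. On the distribution of the roots of certain symmetric matrices. \emph{Ann. of Math.} 67, 1958.

\bibitem[XYYY24]{XYYY24} C.~Xu, F.~Yang, H.-T.~Yau, J.~Yin. Bulk universality and quantum unique ergodicity for random band matrices in high dimensions. \emph{Ann. Probab.} 52, 2024.

\end{thebibliography}

\end{document}
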